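\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ui}{{\underline{i}}}
\newcommand{\Kom}{\mathsf{Kom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

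\begin{document}
\setcounter{tocdepth}{1}

\title{Clasps and knot homology via a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cautis categorified the Reshetikhin--Turaev invariants of type A by showing that the powers of the full twist converge to categorified clasps. We give a short proof which never examines a differential of a Rickard complex. One degree count shows that the required relations between these complexes follow from Lusztig's relations between their classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The central theorem of Cautis's paper \cite{C1} says that, in any categorical $\fsl_n$ action, the powers of the full twist converge to an idempotent complex. The convergence is both homological and $q$-adic. The limit categorifies a clasp, and this leads to a homology theory for links labeled by arbitrary representations of $\fsl_m$.

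We reprove these results in their original generality. About Rickard complexes we assume only the list of their terms and the theorem of Chuang and Rouquier that they are invertible. Even the braid relations are derived along the way.

\subsection{Clasps and infinite twists}

An irreducible representation of $U_q(\fsl_m)$ is the top summand of a tensor product of fundamental ones. The projection onto this summand is called a clasp. Invariants of tangles with arbitrary labels are obtained from those with fundamental labels by cabling and inserting clasps.

Skew Howe duality turns these tensor products into weight spaces of a $U_q(\fsl_n)$-module, and crossings into Lusztig's symmetries. In a categorical action the symmetries lift to Rickard complexes $\T_i$. The powers of the full twist $\T_\omega^2$ converge because it commutes with the functors $\E_i$ and $\F_i$ up to suitable shifts. This in turn rests on the following relations, where $|i-j|=1$ and shifts are omitted:
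\begin{equation}\label{eq:three}
\T_i\E_i\cong\F_i\T_i,\qquad \T_i\T_j\E_i\cong\E_j\T_i\T_j,\qquad \T_i\T_j\T_i\cong\T_j\T_i\T_j .
\end{equation}

\subsection{The degree count}

The difficulty of the theorem lies in \eqref{eq:three}. The first relation occupies Section 4 of \cite{C1}, where it is proved by computing spaces of 2-morphisms, finding the ranks of differentials with the nilHecke relations, and cancelling terms. The other two rest on the calculations of \cite{CK}.

We replace all of this by one formula. Write $|C|$ for the top degree of a complex, up to homotopy. If $\sS_i$ is the appropriate shift of $\T_i$, then
$$|\sS_i^{-1}C|=\max_{s\ge0}\,\bigl(|\E_i^sC|+s\bigr)$$
for every bounded complex $C$ (Lemma \ref{lem:main}). The right side is the obvious upper bound. It is attained because one summand in the top degree has too large a grading shift to cancel. The formula shows that conjugating $\E_j$ or $\F_j$ by $\T_i$ gives a complex with at most two terms. This complex has no self-extensions, so it is determined by its class in the Grothendieck group, where \eqref{eq:three} is classical.

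\subsection{Related work on categorical clasps}

Infinite twists were first used to categorify projectors by Rozansky \cite{Roz}, for $\fsl_2$, and then by Rose \cite{Ros}, for $\fsl_3$. Other constructions for $\fsl_2$ appear in \cite{CoK,FSS}. Willis \cite{W} extends Cautis's theorem to more general infinite braids, using relations of the type \eqref{eq:three}. Hogancamp \cite{Ho} gives a short general construction of categorical idempotents by a bar complex. That construction does not involve braids, so the convergence of the twists and the $q$-adic estimate need separate arguments.

Vera \cite{V} gave a second proof of the first relation in \eqref{eq:three}, by writing down a chain map and testing it in every simple 2-representation. A diagrammatic lift of Lusztig's symmetries is constructed in \cite{ALLR}. The closest relative of our degree count is the perversity of Rickard complexes, found by Chuang and Rouquier \cite{CR} and extended to $\T_\omega$ by Halacheva, Licata, Losev and Yacobi \cite{HLLY}. The latter deduce perversity from commutation relations, and we argue in the opposite direction.

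Several ingredients are borrowed. The open orbit argument in Lemma \ref{lem:rigid} comes from \cite{JSZ,DK}. The induction in Proposition \ref{prop:twist} is the usual one for quantum groups \cite[Ch.~8]{Ja}, and the commutation of $\T_\omega$ with $\E_i,\F_i$ is also derived from \eqref{eq:three} in \cite{HLLY}. The map $\one\to\T_\omega^2$, the idea of moving the twists to a higher weight, and the passage to tangles are Cautis's. Sections \ref{sec:limit}--\ref{sec:tangles} follow his plan, with simpler bookkeeping. The new argument is in Section \ref{sec:rickard}.

\subsection{Further remarks}

Our three theorems are Theorems 2.2--2.4 of \cite{C1}, in the numbering of the arXiv version. That paper also shows that the affine Grassmannian provides an example of a categorical action. This is independent of the three theorems and we do not revisit it.

\section{Statements of results}

\subsection{Notation}

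Until Section \ref{sec:tangles} we take $\g=\fsl_n$, with simple roots $\alpha_1,\dots,\alpha_{n-1}$, Weyl group $W$ and longest element $\omega$. The invariant form satisfies $(\alpha_i,\alpha_i)=2$. We put $\lambda_i=(\lambda,\alpha_i)$ and $a_{ij}=(\alpha_i,\alpha_j)$. The dominant weight in $W\lambda$ is $\lambda^+$, and $2\rho$ is the sum of the positive roots. We work in one coset of the root lattice at a time.

The grading shift $\la1\ra$ acts on Grothendieck groups by $q^{-1}$, and $[1]$ lowers homological degree by one. We abbreviate
$$\{r\}=[r]\la-r\ra .$$
Quantum integers and binomials are symmetric under $q\mapsto q^{-1}$. For such a Laurent polynomial $f=\sum f_aq^a$ we write $\bigoplus_fA=\bigoplus_aA\la a\ra^{\oplus f_a}$. Between complexes, $\cong$ means homotopy equivalence.

\subsection{$(\g,\theta)$ actions}

Let $\K$ be a graded 2-category with a $(\g,\theta)$ action \cite[Sect.~2.2]{C1}. Its objects are weights, and it has 1-morphisms $\E_i\one_\lambda:\lambda\to\lambda+\alpha_i$ and $\F_i\one_\lambda:\lambda\to\lambda-\alpha_i$. We use only the following properties.

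\begin{enumerate}
\item[(A1)] The categories $\Hom_\K(\mu,\lambda)$ are $\C$-linear, additive and idempotent complete, with finite dimensional morphism spaces. No nonzero 1-morphism is isomorphic to a nontrivial shift of itself, and $\End(\one_\lambda)=\C$ if $\one_\lambda\neq0$.
\item[(A2)] There are divided powers, with $\E_i^r\cong\bigoplus_{[r]!}\E_i^{(r)}$ and $\F_i^r\cong\bigoplus_{[r]!}\F_i^{(r)}$. The relations of $U_q(\g)$ hold in the split Grothendieck group, and $\one_{\lambda+r\alpha_i}=0$ for $|r|\gg0$.
\item[(A3)] The right and left adjoints of $\E_i^{(r)}\one_\lambda$ are $\one_\lambda\F_i^{(r)}\la r(\lambda_i+r)\ra$ and $\one_\lambda\F_i^{(r)}\la-r(\lambda_i+r)\ra$.
\item[(A4)] The Rickard complex $\T_i\one_\lambda$ is invertible up to homotopy. It lies in degrees $\le0$, and its term in degree $-s$ is
$$\F_i^{(\lambda_i+s)}\E_i^{(s)}\one_\lambda\la-s\ra\ \text{ if }\lambda_i\ge0,\qquad
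\E_i^{(-\lambda_i+s)}\F_i^{(s)}\one_\lambda\la-s\ra\ \text{ if }\lambda_i\le0 .$$
\end{enumerate}

All four are background facts in \cite{C1} as well. The first three follow from the definitions and standing conventions there, together with the theorem of \cite{C2} that an $(\fsl_n,\theta)$ action extends to a 2-representation of the categorified quantum group. The fourth is the theorem of \cite{CR}, in the form \cite[Thm.~5.18]{Rou}: the Rickard complex is a self-equivalence of the bounded homotopy category of any integrable 2-representation. See also \cite{CKL}.

A \emph{monomial} is a composite of divided powers. All 1-morphisms below are summands of finite sums of shifts of monomials, and we discard the others.

\subsection{Statements of results}

The \emph{order} $|C|$ of a bounded above complex is the infimum of the $k$ such that $C$ is equivalent to a complex vanishing in degrees $>k$. As in \cite{Roz}, a system $C_0\to C_1\to\cdots$ \emph{converges} to $C$ if there are compatible maps $C_\ell\to C$ whose cones have order tending to $-\infty$.

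Fix a finite basis of the Grothendieck group, and let $\la A\ra_q$ be the lowest power of $q$ in the coordinates of $[A]$. A bounded above complex belongs to $\Kom^-_*(\K)$ if it is equivalent to a complex $C$ with $\la C^{-k}\ra_q\to\infty$ as $k\to\infty$. Its class is the $q$-adically convergent sum $\sum_k(-1)^k[C^k]$.

\medskip
\noindent{\bf Result \#1.} Let $\T_\omega$ be the product of the $\T_i$ along a reduced word for $\omega$. We will see that the choice of word is immaterial.

\begin{Theorem}\label{thm:1}
For every $(\fsl_n,\theta)$ action and every weight $\lambda$ there is a map $\one_\lambda\to\T_\omega^2\one_\lambda$ for which the system $\T_\omega^{2\ell}\one_\lambda$ converges. The limit $\sP^-\one_\lambda$ belongs to $\Kom^-_*(\K)$ and satisfies $\sP^-\sP^-\cong\sP^-$.
\end{Theorem}

\noindent{\bf Result \#2.} The $U_q(\fsl_n)$-module $\Lambda_q^N(\C^m\otimes\C^n)$ has weight spaces
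$$\Lambda_q^{i_1}(\C^m)\otimes\dots\otimes\Lambda_q^{i_n}(\C^m),\qquad \ui=(i_1,\dots,i_n),\quad\textstyle\sum_k i_k=N .$$
The clasp $P\one_\ui$ is the $U_q(\fsl_m)$-linear projection onto the summand of highest weight $\sum_k\Lambda_{i_k}$.

\begin{Theorem}\label{thm:2}
If the action categorifies $\Lambda_q^N(\C^m\otimes\C^n)$, then the class of $\sP^-\one_\ui$ acts as $P\one_\ui$.
\end{Theorem}

\noindent{\bf Result \#3.} The weights of the $U_q(\fsl_\infty)$-module $\Lambda_q^{m\infty}(\C^m\otimes\C^{2\infty})$ are the sequences $\ui=(i_k)_{k\in\Z}$ with $0\le i_k\le m$ which differ from
$$o=(\dots,0,0,m,m,\dots)$$
by an element of the root lattice. Here $\alpha_k$ has entries $-1,1$ in positions $k,k+1$.

\begin{Theorem}\label{thm:3}
Any $(\fsl_\infty,\theta)$ action with exactly these nonzero weights determines an invariant of framed oriented tangles labeled by arbitrary irreducible representations of $\fsl_m$. For links it gives a bigraded homology which categorifies the Reshetikhin--Turaev invariant.
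\end{Theorem}

As in \cite{C1}, a change of framing shifts the gradings, and the comparison with the Reshetikhin--Turaev invariant allows a normalizing sign and power of $q$.

\section{Some preliminaries}

\subsection{Minimal complexes}

By (A1), each category $\Hom_\K(\mu,\lambda)$ is Krull--Schmidt. Its quotient by the radical is a semisimple abelian category with the same isomorphism classes of objects. Let $H^k(C)$ be the cohomology of the image of a complex $C$ in this quotient.

A bounded complex $C$ is the direct sum of a contractible complex and a \emph{minimal} one, whose differentials lie in the radical. The terms of the minimal complex are the $H^k(C)$. Thus $|C|$ is the largest $k$ with $H^k(C)\ne0$. We say that $C$ \emph{lies in degrees} $[a,b]$ if $H^k(C)=0$ for $k\notin[a,b]$.

We use the following standard facts freely. For bounded above complexes, $|CD|\le|C|+|D|$, the condition $|C|\le k$ is closed under extensions, and $|C|=-\infty$ implies $C\cong0$. A bounded complex $C$ has a right adjoint $C_R$, with $(C^{-k})_R$ in degree $k$. Hence
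\begin{equation}\label{eq:dual}
|C|\le k\quad\Longrightarrow\quad C_R\text{ lies in degrees }\ge-k .
\end{equation}
Finally $(CD)_R\cong D_RC_R$, and $C_R\cong C^{-1}$ if $C$ is invertible.

\subsection{Complexes determined by their class}

The split Grothendieck group $K(\mu,\lambda)$ of $\Hom_\K(\mu,\lambda)$ is free over $\Z[q^{\pm1}]$ on the indecomposables up to shift. So a 1-morphism is determined by its class. For example, the usual identity in $U_q(\fsl_2)$ gives
\begin{equation}\label{eq:EF}
\E_i^{(a)}\F_i^{(b)}\one_\nu\cong\bigoplus_{t\ge0}\ \bigoplus_{\qbin{\nu_i+a-b}{t}}\F_i^{(b-t)}\E_i^{(a-t)}\one_\nu
\qquad\text{if }\nu_i+a-b\ge0 .
\end{equation}
The same holds with $\E_i,\F_i$ exchanged and $\nu_i$ negated. If $b-a=\nu_i$, then \eqref{eq:EF} says that the two factors commute.

\begin{Lemma}\label{lem:rigid}
Let $C,C'$ be bounded complexes which lie in the same two adjacent degrees and have the same class. If $\Hom(C,C[1])=\Hom(C',C'[1])=0$ in the homotopy category, then $C\cong C'$.
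\end{Lemma}

\begin{proof}
Write them as $d:A\to B$ and $d':A'\to B'$. Then $B\oplus A'\cong B'\oplus A$. After adding $\mathrm{id}_{A'}$ to $d$ and $\mathrm{id}_A$ to $d'$ as direct summands, we may assume that $A=A'$ and $B=B'$. The algebraic group $\Aut(A)\times\Aut(B)$ acts on the vector space $\Hom(A,B)$. The derivative of the orbit map at $d$ is $(a,b)\mapsto bd-da$, and its cokernel is $\Hom(C,C[1])=0$. So the orbit of $d$ is Zariski open. The same holds for $d'$, so the two orbits meet.
\end{proof}

\subsection{Lusztig's symmetries}

On an integrable $U_q(\g)$-module put
$$\tau_i1_\lambda=\sum_{b-a=\lambda_i}(-q)^bE_i^{(a)}F_i^{(b)}1_\lambda .$$
This is the operator $T''_{i,1}$ of \cite[5.2.1]{Lu}. For this form of it see \cite[Sect.~6]{CKM}, with $q$ inverted. By \cite[Chs.~37, 39]{Lu}, the $\tau_i$ satisfy the braid relations, and
\begin{equation}\label{eq:lusztig}
\begin{gathered}
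\tau_iE_i1_\lambda=-q^{-\lambda_i}F_i\tau_i1_\lambda,\qquad
\tau_iF_i1_\lambda=-q^{\lambda_i-2}E_i\tau_i1_\lambda,\\
\tau_jX_i=X_i\tau_j\ \text{ if }a_{ij}=0,\qquad
\tau_i\tau_jX_i=X_j\tau_i\tau_j\ \text{ if }a_{ij}=-1,
\end{gathered}
\end{equation}
where $X$ is $E$ or $F$. By (A2), $M_\mu=\bigoplus_\lambda K(\mu,\lambda)\otimes\mathbb{Q}(q)$ is an integrable module. Evaluating at $[\one_\mu]\in M_\mu$ shows that all these relations hold in the Grothendieck group of $\K$.

\subsection{The $q$-order}

\begin{Lemma}\label{lem:finite}
In a coset of the root lattice there are finitely many nonzero weights, and finitely many indecomposable 1-morphisms up to shift.
\end{Lemma}

\begin{proof}
If $\one_\mu\ne0$ then $\mu$ is a weight of $M_\mu$. So is every $\nu$ in the coset which lies in the convex hull of $W\mu$, and then $\one_\nu\ne0$. As $\mu\to\infty$ these hulls contain arbitrarily large balls about $0$. The vanishing in (A2) therefore gives the first claim.

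By the commutation relations, $\E_i\F_j\one_\lambda$ is a summand of a direct sum of $\F_j\E_i\one_\lambda$ and (if $i=j$) shifts of $\one_\lambda$. So every indecomposable is, up to shift, a summand of a word $\F_{j_1}\cdots\F_{j_b}\E_{i_1}\cdots\E_{i_a}\one_\lambda$. Only finitely many such words are nonzero.
\end{proof}

Choose representatives $Q_1,\dots,Q_r$ of the indecomposables up to shift. For a bounded complex $C$, let $v(C)$ be the least $e$ such that some $Q_k\la-e\ra$ occurs in its minimal complex, with $v(0)=\infty$. The condition $v(C)\ge e$ is closed under cones, and $v(C\la-e\ra)=v(C)+e$. Since there are finitely many products $Q_kQ_l$, there is a constant $L$ with
\begin{equation}\label{eq:v}
v(CD)\ge v(C)+v(D)-L .
\end{equation}
For 1-morphisms, $v(A)\to\infty$ implies $\la A\ra_q\to\infty$.

\section{Rickard complexes and relations}\label{sec:rickard}

\subsection{A normalization}

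Put
$$\sS_i\one_\lambda=\T_i\one_\lambda\{\max(0,\lambda_i)\}.$$
For either sign of $\lambda_i$, its term in degree $-b$ is $\E_i^{(a)}\F_i^{(b)}\one_\lambda\la-b\ra$ with $b-a=\lambda_i$, and these two factors commute. So $[\sS_i]=\tau_i$. When we take the right adjoint of such a term, the two shifts coming from (A3) cancel. Hence
\begin{equation}\label{eq:inverse}
\sS_i^{-1}\one_\lambda\ \text{ has the term }\ \F_i^{(\lambda_i+s)}\E_i^{(s)}\one_\lambda\la s\ra\ \text{ in degree }s\ge\max(0,-\lambda_i),
\end{equation}
and no other terms.

\subsection{The main Lemma}

\begin{Lemma}\label{lem:main}
If $C=\one_\lambda C$ is a bounded complex, then
$$|\sS_i^{-1}C|=\max_{s\ge0}\,\bigl(|\E_i^sC|+s\bigr)=\max_{s\ge0}\,\bigl(|\F_i^sC|+s\bigr)-\lambda_i .$$
\end{Lemma}

\begin{proof}
We drop the index $i$ and write $\lambda$ for $\lambda_i$. Assume $C\not\cong0$ and let $N$ be the first maximum. Note that $|\E^sC|=|\E^{(s)}C|$. By \eqref{eq:inverse} we have $|\sS^{-1}C|\le N$.

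Let the maximum be attained at $s=j$. Then $\lambda+j\ge0$. Indeed, if $\lambda<0$ then $\one_\lambda$ is a summand of $\F^{(-\lambda)}\E^{(-\lambda)}\one_\lambda$, so $|\E^{(-\lambda)}C|\ge|C|\ge|\E^{(s)}C|$ for all $s$. Put
$$d=N-j,\qquad A=H^d(\E^{(j)}C)\ne0,\qquad Z=\E^{(\lambda+j)}\sS^{-1}\one_\lambda .$$
Since $|\sS^{-1}C|\ge|ZC|$, it suffices to show that $H^N(ZC)\ne0$.

Apply \eqref{eq:EF} to the first two factors of $Z^s=\E^{(\lambda+j)}\F^{(\lambda+s)}\E^{(s)}\one_\lambda\la s\ra$. This gives
$$Z^s\cong\bigoplus_{f_s}\E^{(j)}\la s\ra\ \oplus\ \bigl(\text{shifts of }\F^{(r)}\E^{(j+r)}\text{ with }r\ge1\bigr),
\qquad f_s=\qbin{\lambda+j+s}{j}\qbin{j}{s}.$$
For $r\ge1$ we have $|\F^{(r)}\E^{(j+r)}C|\le N-j-r<d$.

Modulo the radical, the double complex $ZC$ has a spectral sequence converging to $H^{s+t}(ZC)$, whose first page is $H^t(Z^sC)$. This entry vanishes for $t>d$, by the decomposition above. It also vanishes for $s+t>N$, because $Z^s$ ends in $\E^{(s)}$. So on all pages, the only differential to or from the position $(s,t)=(j,d)$ which can be nonzero is
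$$H^d(Z^{j-1}C)\longrightarrow H^d(Z^jC)=\bigoplus_{f_j}A\la j\ra .$$
Its source is either zero or $\bigoplus_{f_{j-1}}A\la j-1\ra$. The top degree of $\qbin{a}{b}$ is $b(a-b)$. So the largest shift of $A$ in the target is $j(\lambda+j+1)$, while in the source it is $j(\lambda+j+1)-2$. By Krull--Schmidt the target is not a summand of the source, so the map is not onto. Hence $H^N(ZC)\neq0$, which proves the first equality.

We used only the terms of $\sS^{-1}$. The complex $\sS^{-1}\one_\lambda\{-\lambda\}$ has the term $\E^{(-\lambda+s)}\F^{(s)}\one_\lambda\la s\ra$ in degree $s$. So the same argument, with $\E,\F$ exchanged and $\lambda$ negated, gives $|\sS^{-1}C|+\lambda=\max_s(|\F^sC|+s)$.
\end{proof}

Taking $C=\one_\lambda\sS_i$, for which $\sS_i^{-1}C$ is an identity, we get
\begin{equation}\label{eq:key}
|\E_i^s\one_\lambda\sS_i|\le-s,\qquad|\F_i^s\one_\lambda\sS_i|\le\lambda_i-s\qquad(s\ge0).
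\end{equation}

\begin{Corollary}\label{cor:degrees}
Let $j\ne i$. Both $\sS_i^{-1}X\sS_i$ and $\sS_iX\sS_i^{-1}$ lie in the following degrees.
$$\begin{array}{c|cccc}
X&\E_i&\F_i&\E_j&\F_j\\ \hline
\text{degrees}&-1&1&[0,-a_{ij}]&[a_{ij},0]
\end{array}$$
\end{Corollary}

\begin{proof}
Apply Lemma \ref{lem:main} to $C=X\one_\lambda\sS_i$ and use \eqref{eq:key}. Recall that $\E_i$ commutes with $\F_j$, and $\F_i$ with $\E_j$. The first formula of the lemma gives
$$|\sS_i^{-1}\E_i\sS_i|\le-1,\qquad|\sS_i^{-1}\F_j\sS_i|\le0 .$$
The second gives
$$|\sS_i^{-1}\F_i\sS_i|\le(\lambda_i-1)-(\lambda_i-2)=1,\qquad
|\sS_i^{-1}\E_j\sS_i|\le\lambda_i-(\lambda_i+a_{ij})=-a_{ij}.$$
For any $k$, each of $\sS_i^{-1}\E_k\sS_i$ and $\sS_i^{-1}\F_k\sS_i$ is right adjoint to the other up to a grading shift. So \eqref{eq:dual} supplies the lower bounds.

Now reverse the order of composition of 1-morphisms and rename each object $\lambda$ as $-\lambda$. Properties (A1)--(A4) still hold, with the same $\E_k$, $\F_k$, $\T_k$ and $\sS_k$. This gives the claim for $\sS_iX\sS_i^{-1}$.
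\end{proof}

\subsection{The main Proposition}

\begin{Proposition}\label{prop:relations}
Let $X$ stand for $\E$ or $\F$.
\begin{enumerate}
\item[(a)] $\sS_i\E_i\one_\lambda\cong\F_i\sS_i\one_\lambda[1]\la\lambda_i\ra$ and $\sS_i\F_i\one_\lambda\cong\E_i\sS_i\one_\lambda[-1]\la2-\lambda_i\ra$.
\item[(b)] $\sS_jX_i\cong X_i\sS_j$ if $a_{ij}=0$.
\item[(c)] $\sS_i\sS_jX_i\cong X_j\sS_i\sS_j$ if $a_{ij}=-1$.
\item[(d)] The $\sS_i$ satisfy the braid relations.
\end{enumerate}
\end{Proposition}

\begin{proof}
In (a) and (b), the conjugates $\sS_iX_i\sS_i^{-1}$ and $\sS_jX_i\sS_j^{-1}$ lie in a single degree, given by Corollary \ref{cor:degrees}. So they are determined by their classes, given by \eqref{eq:lusztig}.

In (c), the complexes $\sS_jX_i\sS_j^{-1}$ and $\sS_i^{-1}X_j\sS_i$ lie in the same two degrees and have the same class. Conjugation is an equivalence and $\Hom(X_k,X_k[1])=0$, so Lemma \ref{lem:rigid} applies.

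For (d), put $(G,k)=(\sS_j,i)$ if $a_{ij}=0$ and $(G,k)=(\sS_i\sS_j,j)$ if $a_{ij}=-1$. We must show that $Y=\sS_k^{-1}G\sS_iG^{-1}$ is the identity. Its class is that of the identity, so it suffices to show that it lies in degree $0$.

Conjugation by $G$ takes $\E_i,\F_i$ to $\E_k,\F_k$. So it takes every summand of a word in $\E_i,\F_i$ to degree $0$, and it takes divided powers to divided powers. The minimal complex of $\E_i^s\sS_i$ is made of shifts of such summands. By \eqref{eq:key},
$$|\E_k^s\,G\sS_iG^{-1}|=|G\,\E_i^s\sS_i\,G^{-1}|\le-s ,$$
and Lemma \ref{lem:main} gives $|Y|\le0$. On the other hand, \eqref{eq:inverse} shows that $Y^{-1}=G\sS_i^{-1}G^{-1}\sS_k$ is an iterated extension of complexes $\F_k^{(b)}\E_k^{(s)}\sS_k\{-s\}$. These have order $\le0$ by \eqref{eq:key}. By \eqref{eq:dual}, $Y\cong(Y^{-1})_R$ lies in degrees $\ge0$.
\end{proof}

As in this proof, relations such as (a)--(c) pass from powers to divided powers. Indeed, a summand of a complex lying in one degree lies in that degree, and so is determined by its class.

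\section{The functor $\sP^-$}\label{sec:limit}

Here we prove Theorem \ref{thm:1}.

\subsection{The full twist}

By Proposition \ref{prop:relations}(d), the product $\sS_w$ along a reduced word depends only on $w\in W$. The same is true of $\T_w$, because
$$\sS_w\one_\lambda=\T_w\one_\lambda\Bigl\{\sum_{\alpha>0,\ w\alpha<0}\max\bigl(0,(\lambda,\alpha)\bigr)\Bigr\}.$$
Write $\Omega=\T_\omega^2$, and define two $W$-invariant functions by
$$h(\lambda)=\sum_{\alpha>0}|(\lambda,\alpha)|=(\lambda^+,2\rho),\qquad c(\lambda)=(\lambda,\lambda)+h(\lambda).$$
Then $\sS_\omega^2\one_\lambda=\Omega\one_\lambda\{h(\lambda)\}$.

\begin{Proposition}\label{prop:twist}
For every monomial $X=\one_\lambda X\one_\mu$ we have
$$\Omega X\cong X\Omega\,[h(\mu)-h(\lambda)]\,\la c(\lambda)-c(\mu)\ra .$$
\end{Proposition}

\begin{proof}
We first show, by induction on the length of $w$, that $w\alpha_i=\alpha_j$ implies $\sS_w\E_i\cong\E_j\sS_w$ and $\sS_w\F_i\cong\F_j\sS_w$. If $w\ne1$, choose $k$ with $w\alpha_k<0$. Then $k\ne i$. If $a_{ik}=0$, apply Proposition \ref{prop:relations}(b) and pass to $ws_k$. If $a_{ik}=-1$, the root $ws_k\alpha_i=\alpha_j+w\alpha_k$ has height $\le0$ and so is negative. Thus $w=w's_is_k$ with lengths adding, and $w'\alpha_k=\alpha_j$. Apply Proposition \ref{prop:relations}(c) and pass to $w'$.

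Take $w=\omega s_i$, which sends $\alpha_i$ to $\alpha_{n-i}$. Together with Proposition \ref{prop:relations}(a) this gives
$$\sS_\omega\E_i\one_\mu\cong\F_{n-i}\sS_\omega\one_\mu[1]\la\mu_i\ra,\qquad
\sS_\omega\F_i\one_\mu\cong\E_{n-i}\sS_\omega\one_\mu[-1]\la2-\mu_i\ra .$$
Since $(\omega\mu)_{n-i}=-\mu_i$, it follows that
$$\sS_\omega^2\E_i\one_\mu\cong\E_i\sS_\omega^2\one_\mu\la2+2\mu_i\ra,\qquad
\sS_\omega^2\F_i\one_\mu\cong\F_i\sS_\omega^2\one_\mu\la2-2\mu_i\ra .$$
In both cases the shift is $(\lambda,\lambda)-(\mu,\mu)$, where $\lambda$ is the target. Hence $\sS_\omega^2X\cong X\sS_\omega^2\la(\lambda,\lambda)-(\mu,\mu)\ra$ for every monomial $X$. Now substitute $\sS_\omega^2=\Omega\{h\}$.
\end{proof}

\subsection{The map $\one\to\T_\omega^2$}

Write $\mu\succ\lambda$ if
$$h(\mu)\ge h(\lambda)+2\quad\text{and}\quad(\mu,\mu)\ge(\lambda,\lambda)+2 .$$
This depends only on the $W$-orbits, and it implies $c(\mu)\ge c(\lambda)+4$.

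If $\nu_i\ge0$ and $s\ge1$, then $\nu+s\alpha_i\succ\nu$. The condition on norms is clear. In $h$, the summand indexed by $\alpha_i$ grows by $2s$. The sum of the others is convex and $s_i$-invariant. It cannot decrease, because $\nu$ lies between $\nu+s\alpha_i$ and its reflection. Likewise $\nu-s\alpha_i\succ\nu$ if $\nu_i\le0$.

Fix $\lambda$. Call a 1-morphism \emph{high} if it is a direct sum of shifts of monomials $X\one_\mu Y$ with $\mu\succ\lambda$. Let $\nu\in W\lambda$. By (A4), all terms of $\T_i^2\one_\nu$ in negative degrees are high. The term in degree $0$ is $\E_i^{(\nu_i)}\F_i^{(\nu_i)}\one_\nu$ or $\F_i^{(-\nu_i)}\E_i^{(-\nu_i)}\one_\nu$. By \eqref{eq:EF} it is the direct sum of $\one_\nu$ and a high 1-morphism. This gives a termwise split injection $\one_\nu\to\T_i^2\one_\nu$ whose cokernel has high terms.

Using a reduced word for $\omega$ and its reverse, write $\Omega=\T_{i_1}\cdots\T_{i_r}\T_{i_r}\cdots\T_{i_1}$. Inserting the squares one at a time, from the outside in, gives a termwise split injection
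$$\eta:\one_\lambda\longrightarrow\Omega\one_\lambda .$$
Its cokernel $\R\one_\lambda\cong\Cone(\eta)$ is a bounded complex in degrees $\le0$ with high terms. The transition maps of our system are $\Omega^\ell\eta$, and their cones are $\Omega^\ell\R$.

\subsection{Convergence}

\begin{Proposition}\label{prop:estimate}
We have $|\Omega^\ell\R|\le-2\ell$ and $|\R\Omega^\ell|\le-2\ell$. Moreover, $v(\Omega^\ell\R)-4\ell$ is bounded below.
\end{Proposition}

\begin{proof}
Let $X\one_\mu Y$ be one of the finitely many monomials in $\R\one_\lambda$, with $\mu\succ\lambda$. By Proposition \ref{prop:twist}, both $\Omega^\ell X\one_\mu Y$ and $X\one_\mu Y\Omega^\ell$ are equivalent to
\begin{equation}\label{eq:move}
X\,\Omega^\ell\one_\mu\,Y\ \bigl[\ell(h(\mu)-h(\lambda))\bigr]\,\bigl\la-\ell(c(\mu)-c(\lambda))\bigr\ra .
\end{equation}
This has order $\le-2\ell$, which gives the first two claims.

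We prove the last claim together with the statement that $v(\Omega^\ell\one_\lambda)$ is bounded below. By Lemma \ref{lem:finite} we may use descending induction on $h(\lambda)$. So assume that $v(\Omega^\ell\one_\mu)$ is bounded below for all $\mu\succ\lambda$. Then \eqref{eq:move} and \eqref{eq:v} show that $v(\Omega^\ell\R\one_\lambda)-4\ell$ is bounded below. So is $v(\Omega^\ell\one_\lambda)$, because $\Omega^\ell\one_\lambda$ is an iterated extension of $\one_\lambda$ and the $\Omega^k\R\one_\lambda$ with $k<\ell$.
\end{proof}

Let $\R_\ell$ be the minimal complex of $\Omega^\ell\R\one_\lambda$, and put $\sP_0=\one_\lambda$. Given $\sP_\ell\cong\Omega^\ell\one_\lambda$, the triangle of $\Omega^\ell\eta$ identifies this map with the inclusion of $\sP_\ell$ into a cone
$$\sP_{\ell+1}=\Cone(\R_\ell[-1]\to\sP_\ell).$$
Let $\sP^-\one_\lambda$ be the union of the $\sP_\ell$. Apart from its differential it is $\one_\lambda\oplus\bigoplus_\ell\R_\ell$, and this sum is finite in each degree. Since $|\sP^-/\sP_\ell|\le-2\ell$, the system converges to $\sP^-$. Since each $\R_\ell$ is bounded and $v(\R_\ell)\to\infty$, we have $\sP^-\in\Kom^-_*(\K)$, and
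\begin{equation}\label{eq:class}
[\sP^-]=\lim_{\ell\to\infty}[\Omega]^\ell\qquad\text{$q$-adically.}
\end{equation}

\subsection{Idempotence}

The complex $\R\sP^-$ is an extension of $\R\sP_\ell$ and $\R(\sP^-/\sP_\ell)$. So it has order $\le-2\ell$ for every $\ell$, and is contractible. The same goes for $\sP^-\R$. Therefore
\begin{equation}\label{eq:absorb}
\Omega\sP^-\cong\sP^-\cong\sP^-\Omega .
\end{equation}

\begin{Lemma}\label{lem:absorb}
Let $C$ be bounded above. If $\Omega C\cong C$ then $\sP^-C\cong C$. If $C\Omega\cong C$ then $C\sP^-\cong C$.
\end{Lemma}

\begin{proof}
In the first case $\R C\cong\R\Omega^\ell C$ has order $\le|C|-2\ell$ for every $\ell$, so $\R C\cong0$. Thus every $\R_\ell C$ is contractible, and $C\to\sP_\ell C$ is an equivalence. The cone of $C\to\sP^-C$ is therefore equivalent to $(\sP^-/\sP_\ell)C$ for every $\ell$, so it is contractible. In the second case $C\R\cong C\R_\ell$ for every $\ell$. Hence all these complexes are contractible, and we conclude in the same way.
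\end{proof}

Taking $C=\sP^-$ gives $\sP^-\sP^-\cong\sP^-$. This proves Theorem \ref{thm:1}.

\section{Categorified clasps}\label{sec:clasps}

We now prove Theorem \ref{thm:2}. Let $V_\mu$ be an irreducible $U_q(\fsl_n)$-summand of the categorified module, with highest weight vector $x$. No weight of $V_\mu$ has larger norm than $\mu$. Since the terms of $\R\one_\mu$ are high, $[\R]x=0$, and so $[\Omega]x=x$.

The weight space $V_\mu(\lambda)$ is spanned by monomials applied to $x$. Suppose it is nonzero, so that $\lambda^+\le\mu$. Then $h(\mu)-h(\lambda)$ is even, and Proposition \ref{prop:twist} shows that $[\Omega]$ acts on $V_\mu(\lambda)$ by $q^{c(\mu)-c(\lambda)}$. The exponent
$$c(\mu)-c(\lambda)=(\mu-\lambda^+,\ \mu+\lambda^++2\rho)$$
is zero if $\mu=\lambda^+$ and positive otherwise. By \eqref{eq:class}, the class of $\sP^-\one_\lambda$ is the projection onto the isotypic component of $V_{\lambda^+}$, restricted to the weight $\lambda$.

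Quantum skew Howe duality \cite[Sect.~4]{CKM} states that
$$\Lambda_q^N(\C^m\otimes\C^n)\cong\bigoplus_\mu V_\mu\boxtimes V'_{\mu^t}.$$
Here $\mu$ runs over the partitions of $N$ with at most $n$ parts, each at most $m$, and $V'_{\mu^t}$ is the irreducible $U_q(\fsl_m)$-module indexed by the transpose. For $\lambda=\ui$, the partition corresponding to $\lambda^+$ has parts $i_1,\dots,i_n$. Its transpose is the weight $\sum_k\Lambda_{i_k}$, and $\dim V_{\lambda^+}(\lambda)=1$. So the projection is $P\one_\ui$, as claimed.

\section{Tangle invariants}\label{sec:tangles}

It remains to prove Theorem \ref{thm:3}. A tangle diagram involves only finitely many positions $k\in\Z$, so the preceding sections apply.

\subsection{The weight spaces}

For a weight $\ui$ with $(i_k,i_{k+1})=(x,y)$ put
$$\B_k\one_\ui=\sS_k\one_\ui\{xy/m-y\}=\T_k\one_\ui\{-g(x,y)\},\qquad g(x,y)=\min(x,y)-xy/m .$$
The fractional shifts are formal overall shifts, which will be removed at the end. Call the entries $0$ and $m$ \emph{blank}. We need three facts.

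\begin{enumerate}
\item[(B1)] The $\B_k$ satisfy Proposition \ref{prop:relations}(b)--(d), also for divided powers. Indeed, both sides of a braid relation contain the same pairs $(x,y)$. In (c), the total shift of $\B_i\B_j$ depends on the two entries changed by $X_i$ only through their sum.

\item[(B2)] If $x$ or $y$ is blank, then $\B_k\one_\ui$ and $\B_k^{-1}\one_\ui$ are both the divided power $\F_k^{(y-x)}$ or $\E_k^{(x-y)}$ which exchanges $x$ and $y$. Indeed, $g(x,y)=0$ and the other terms pass through zero objects.

\item[(B3)] If $(i_k,i_{k+1})=(0,m)$ and $e=x(m-x)$, then
$$\B_k\F_k^{(x)}\one_\ui\cong\F_k^{(m-x)}\one_\ui\{e/m\}\la-e\ra .$$
Indeed, Proposition \ref{prop:relations}(a) gives $\sS_k\F_k^{(x)}\one_\ui\cong\E_k^{(x)}\sS_k\one_\ui\{-x\}\la-e\ra$. Moreover $\sS_k\one_\ui=\F_k^{(m)}\one_\ui\{m\}$, and $\E_k^{(x)}\F_k^{(m)}\one_\ui\cong\F_k^{(m-x)}\one_\ui$ by \eqref{eq:EF}.
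\end{enumerate}

A \emph{blank move} is a composite of complexes $\B_k^{\pm1}$, each of which involves a blank entry. Two weights with the same sequence of non-blank entries differ by a finite permutation, so they are joined by a blank move.

\begin{Lemma}\label{lem:blank}
Up to isomorphism, a blank move depends only on its source and target.
\end{Lemma}

\begin{proof}
Consider a blank move from a weight to itself. The underlying braid permutes only equal blanks. By (B2), a crossing of two equal blanks is the identity, and hence so is its conjugate by a blank move. Composing with such conjugates, we may assume that the braid is pure. By (B2) we may switch any of its crossings, and a pure braid can be made trivial by switching crossings.
\end{proof}

We use blank moves to identify all weights with the same sequence of non-blank entries.

\subsection{Fundamental representations}

Record a strand labeled $\Lambda_a$ by the entry $a$ if it points up and by $m-a$ if it points down. As in \cite{C1}, the entries on the boundary should sum to a multiple of $m$. This is automatic for links, and in general one vertical strand can be added to arrange it.

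For a crossing, cup or cap, choose a weight in which the two entries concerned occupy positions $k,k+1$. For a cup these entries are a pair $(0,m)$ in the appropriate gap. Assign to the three pieces
$$\B_k^{\pm1},\qquad\F_k^{(x)}:(0,m)\to(x,m-x),\qquad\E_k^{(x)}:(x,m-x)\to(0,m).$$
Two choices of weight are related by blank moves away from the pair and by moving the pair past a blank. By (B1) they give the same result.

\begin{Proposition}\label{prop:fund}
This defines an invariant of framed oriented tangles with fundamental labels.
\end{Proposition}

\begin{proof}
The moves to check \cite[Ch.~I]{Tu} are the exchange of heights of distant pieces, the second and third Reidemeister moves, sliding a strand across a cup or cap, straightening a zigzag, and cancelling two opposite curls.

Distant divided powers commute by (A2). So (B1) and invertibility give the exchange of heights and the Reidemeister moves. Sliding a strand across a cup or cap is the relation $\B_i\B_jX_i^{(x)}\cong X_j^{(x)}\B_i\B_j$, since on one side of it the crossings form a blank move.

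The two zigzags are
$$\E_2^{(m-x)}\F_1^{(x)}\one_{(0,m,x)}\quad\text{and}\quad\E_1^{(x)}\F_2^{(m-x)}\one_{(x,0,m)}.$$
In each, the two factors commute. In the opposite order they form a blank move, by (B2).

Using these moves, any curl can be redrawn as a crossing on top of a cup. By (B3) it acts by a shift. This shift is unchanged by $x\mapsto m-x$, and it is inverted when the crossing is switched. So opposite curls cancel.
\end{proof}

\subsection{Arbitrary representations}

Fix an expression $\sum_k\Lambda_{i_k}$ for each label. Replace every component by parallel strands with these fundamental labels, and insert $\sP^-$ at one point of the cable. We show that the point does not matter.

The complex $\Omega$ differs from the full twist in the $\B_k$ by $\{2\sum_{k<l}g(i_k,i_l)\}$. Since $g(m-x,m-y)=g(x,y)$, this shift is constant along the cable. So $\Omega$ slides along the cable, by Proposition \ref{prop:fund}. Let $\Omega,\Omega'$ be the twists at two places, and $\sP,\sP'$ their limits.

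First suppose that $C$ is bounded above and $\Omega C\cong C\Omega'$. By \eqref{eq:absorb} we have $\Omega C\sP'\cong C\sP'$ and $\sP C\Omega'\cong\sP C$. Lemma \ref{lem:absorb} gives
$$\sP C\cong\sP C\sP'\cong C\sP' .$$
Hence $\sP^-$ commutes with blank moves and with distant pieces, and it slides past any strand which crosses the cable. In particular it commutes with a distant twist. Applying the same argument once more, it commutes with a distant $\sP^-$.

Next let $C$ be a cabled cup, with $\Omega,\Omega'$ on its two legs, so that $\Omega C\cong\Omega'C$. Then
$$\Omega'\sP C\cong\sP\Omega'C\cong\sP\Omega C\cong\sP C .$$
By Lemma \ref{lem:absorb} and symmetry, $\sP C\cong\sP'\sP C\cong\sP\sP'C\cong\sP'C$. Caps are treated in the same way.

So $\sP^-$ moves freely along its cable, and two copies merge into one. Any move on the original diagram can now be performed away from the copies of $\sP^-$, where Proposition \ref{prop:fund} applies. This proves invariance. A curl in a cable is a full twist or its inverse, together with a curl in each strand. So by \eqref{eq:absorb}, a change of framing acts by a shift.

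Finally, a crossing of sign $\epsilon$ between strands labeled $\Lambda_a$ and $\Lambda_b$ contributes $\{r\}$ with $r\equiv\epsilon ab/m\pmod{\Z}$. The sum $\sum\epsilon ab/m$ over the crossings of the cabled diagram is an invariant of framed oriented tangles. Applying $\{-\sum\epsilon ab/m\}$ therefore gives an invariant $\Psi$ with integer gradings. By \eqref{eq:v} it takes values in $\Kom^-_*(\K)$.

\subsection{A homological link invariant}

For a link $K$, the terms of $\Psi(K)$ are endomorphisms of $o$. Since $\E_k\one_o=0$ for all $k$, the proof of Lemma \ref{lem:finite} shows that they are sums of shifts of $\one_o$. Define $\mathcal{H}^{i,j}(K)$ to be the multiplicity space of $\one_o\la-j\ra$ in $H^i(\Psi(K))$.

Its graded Euler characteristic is the scalar by which $[\Psi(K)]$ multiplies $[\one_o]$. By \eqref{eq:class}, this class is a $q$-adic limit of expressions in the divided powers. Such an expression acts by the same scalar on every highest weight vector of weight $o$, so we may compute in $\Lambda_q^{m\infty}(\C^m\otimes\C^{2\infty})$.

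In that module, up to signs and powers of $q$, the operator $\tau_k$ is the $R$-matrix braiding and the divided powers used for cups and caps are the coevaluation and evaluation maps \cite[Sects.~4, 6]{CKM}. By Section \ref{sec:clasps}, $[\sP^-]$ is the clasp. So the scalar is the Reshetikhin--Turaev invariant of $K$. The same comparison applies to tangles whenever $\K$ categorifies this module. This proves Theorem \ref{thm:3}.

\section{Final remarks}

A reader comparing with \cite{C1} will notice a difference in one shift. For $X=\one_\lambda\F_i$ with $\lambda_i\ge0$, Proposition 5.4 of \cite{C1} records $[2]\la-2(\lambda_i+2)\ra$. This agrees with Proposition \ref{prop:twist} when $\lambda$ and $\lambda+\alpha_i$ are both dominant, but in general the shift can be larger.

For example, on the zero weight space of the adjoint representation of $\fsl_3$, each $[\T_i]$ has eigenvalues $1$ and $-q^2$. So $[\T_\omega^2]$ has determinant $q^{12}$. This is consistent with the scalar $q^{c(\alpha_1)-c(0)}=q^6$, and not with $q^4$. The discrepancy does not affect the statements of the three theorems.

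\begin{thebibliography}{HLLY}

\bibitem[ALLR]{ALLR} M. Abram, L. Lamberto-Egan, A. Lauda and D. Rose, Categorification of the internal braid group action for quantum groups I: 2-functoriality, arXiv:2205.04598.

\bibitem[C1]{C1} S. Cautis, Clasp technology to knot homology via the affine Grassmannian, \emph{Math. Ann.} 363 (2015); arXiv:1207.2074.

\bibitem[C2]{C2} S. Cautis, Rigidity in higher representation theory, arXiv:1409.0827.

\bibitem[CK]{CK} S. Cautis and J. Kamnitzer, Braiding via geometric Lie algebra actions, \emph{Compos. Math.} 148 (2012).

\bibitem[CKL]{CKL} S. Cautis, J. Kamnitzer and A. Licata, Derived equivalences for cotangent bundles of Grassmannians via categorical $\fsl_2$ actions, \emph{J. Reine Angew. Math.} 675 (2013).

\bibitem[CKM]{CKM} S. Cautis, J. Kamnitzer and S. Morrison, Webs and quantum skew Howe duality, \emph{Math. Ann.} 360 (2014); arXiv:1210.6437.

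\bibitem[CR]{CR} J. Chuang and R. Rouquier, Derived equivalences for symmetric groups and $\fsl_2$-categorification, \emph{Ann. of Math.} 167 (2008); arXiv:math/0407205.

\bibitem[CoK]{CoK} B. Cooper and V. Krushkal, Categorification of the Jones--Wenzl projectors, \emph{Quantum Topol.} 3 (2012); arXiv:1005.5117.

\bibitem[DK]{DK} R. Dehy and B. Keller, On the combinatorics of rigid objects in 2-Calabi--Yau categories, \emph{Int. Math. Res. Not.} (2008); arXiv:0709.0882.

\bibitem[FSS]{FSS} I. Frenkel, C. Stroppel and J. Sussan, Categorifying fractional Euler characteristics, Jones--Wenzl projectors and $3j$-symbols, \emph{Quantum Topol.} 3 (2012).

\bibitem[HLLY]{HLLY} I. Halacheva, A. Licata, I. Losev and O. Yacobi, Categorical braid group actions and cactus groups, arXiv:2101.05931.

\bibitem[Ho]{Ho} M. Hogancamp, Constructing categorical idempotents, arXiv:2002.08905.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Lectures on quantum groups}, Amer. Math. Soc., 1996.

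\bibitem[JSZ]{JSZ} B. T. Jensen, X. Su and A. Zimmermann, Degenerations for derived categories, \emph{J. Pure Appl. Algebra} 198 (2005).

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Ros]{Ros} D. Rose, A categorification of quantum $\fsl_3$ projectors and the $\fsl_3$ Reshetikhin--Turaev invariant of tangles, \emph{Quantum Topol.} 5 (2014).

\bibitem[Rou]{Rou} R. Rouquier, 2-Kac--Moody algebras, arXiv:0812.5023.

\bibitem[Roz]{Roz} L. Rozansky, An infinite torus braid yields a categorified Jones--Wenzl projector, \emph{Fund. Math.} 225 (2014); arXiv:1005.3266.

\bibitem[Tu]{Tu} V. Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter, 1994.

\bibitem[V]{V} L. Vera, Faithfulness of simple 2-representations of $\fsl_2$, arXiv:2011.13003.

\bibitem[W]{W} M. Willis, Khovanov--Rozansky homology for infinite multi-colored braids, arXiv:1904.09055.

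\end{thebibliography}

\end{document}
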